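\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}

\renewcommand{\theparagraph}{\Alph{paragraph}.}
\makeatletter\@addtoreset{paragraph}{section}\makeatother
\newenvironment{pf}{\noindent{\sl Proof:}}{\qed\vskip .2cm}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\Ac{\mathcal{A}}\def\Dc{\mathcal{D}}\def\Fc{\mathcal{F}}
\def\Ic{\mathcal{I}}\def\Lc{\mathcal{L}}\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}\def\Vc{\mathcal{V}}
\def\Ben{\mathfrak{B}}\def\Nen{\mathfrak{N}}
\def\ba{\mathbf{a}}\def\bk{\mathbf{k}}\def\bm{\mathbf{m}}
\def\bn{\mathbf{n}}\def\bz{\mathbf{z}}
\def\on{\operatorname}\def\ul{\underline}\def\lra{\longrightarrow}
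\def\Br{\on{Br}}\def\Ext{\on{Ext}}\def\Fun{\on{Fun}}\def\Hom{\on{Hom}}
\def\Id{\on{Id}}\def\Mod{\on{Mod}}\def\Perv{\on{Perv}}
\def\oo{\infty}

\title{PROBs and perverse sheaves via $0$-cycles in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Schechtman described the finitely supported perverse sheaves on the
space of $0$-cycles in $\CC$ with coefficients in a monoid $L$ as representations
of the PROB of $L$-graded bialgebras. Symmetric products and the Ran space are
special cases. We give a short direct proof of their theorem, with coefficients in
any abelian category. The representation attached to a perverse sheaf is its compactly
supported cohomology on the cycles lying in a union of half-open rectangles.
Cutting a rectangle in one direction gives the multiplication, cutting it in the
other gives the comultiplication, and the bialgebra axiom is base change.
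\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\paragraph{Description of the result.}
Let $L$ be a commutative monoid with the positivity and finiteness properties listed
in \S\ref{sec:cyc}, and let $Z=Z(\CC,L)_n$ be the space of $0$-cycles of degree
$n\in L$ on $\CC$. For $L=\ZZ_+$ it is the $n$th symmetric product of $\CC$. For the
two-element Boolean algebra and $n\neq 0$ it is the Ran space. Let $\Ben^L_n$ be the
degree $n$ block of the braided category (PROB) that governs $L$-graded bialgebras.
The main theorem of Kapranov and Schechtman \cite{KS2} is an equivalence
\[
\Perv^{<\oo}(Z,\Vc)\,\simeq\,\Fun^{<\oo}(\Ben^L_n,\Vc)
\]
for any abelian category $\Vc$ linear over a field $\bk$. The superscripts mean
finite support; see Theorem \ref{thm:main}.

The proof in \cite{KS2} compares both sides with a third category, that of Janus
sheaves. One comparison uses a cell decomposition of $Z$ by contingency matrices,
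cellular Verdier duality, Cousin complexes and a purity theorem for hyperplane
arrangements \cite{KS-arr}. The other constructs, as in \cite{KS1}, a braided monoidal
category of contingency matrices and a bialgebra in it. We know of no other proof in
this generality. Here we replace both comparisons by one explicit functor. No result
on Janus sheaves or arrangements is used, and neither is Verdier duality. Cells are
mentioned only in the last paragraph, because \cite{KS2} uses them to define perverse
sheaves with values in a general $\Vc$.

\paragraph{The main tool: half-open boxes.}
A {\em box} is a rectangle in $\CC$ which is closed in the horizontal direction and
open in the vertical one. For a perverse sheaf $\Fc$ and disjoint boxes
$Q_1,\dots,Q_r$ we put
\[
\Phi(\Fc)(m_1,\dots,m_r)\,=\,
H^0_c\bigl(\{\text{cycles in $\textstyle\bigcup Q_i$ of degree $m_i$ in $Q_i$}\},\,\Fc\bigr).
\]
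Two horizontal strips of a box form an open subset, and extension by zero gives a
multiplication. Two vertical strips form a closed subset, and restriction gives a
comultiplication. Moving the boxes gives the braiding. The two pairs of strips meet in
a $2\times2$ array of boxes, which accounts for the sum over $2\times 2$ matrices in
the bialgebra axiom.

A box can be squeezed onto either of its middle lines, and configurations of distinct
points on a line form cells. It follows that $\Phi$ takes the $!$- and $*$-extensions
of a local system on a stratum to free and cofree representations. Exactness of $\Phi$
and the theorem are formal consequences of this one computation.

\paragraph{Relation to earlier work.}
Several ingredients have precedents. Cohomology with support in the real locus is the
basic invariant of \cite{KS-arr,KS-sh,KS2}. In \cite{KS-sh} the two extensions from the
open stratum of a symmetric product are matched with the tensor and cotensor algebras.
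Bigelow and Martel \cite{BM} study twisted homology of configurations in a rectangle
relative to two opposite sides. They find bases indexed by configurations on a segment,
a product given by stacking, and a coproduct. This is the closest antecedent of our
$\Phi$. Related constructions of Hopf algebras occur in topological field theory
\cite{DN,JR}. The two ways of squeezing a box are an elementary case of hyperbolic
localization \cite{Br}, and our monotone layouts are modelled on the cells of the
little squares operad \cite{Be}.

On the algebraic side, Lemma \ref{lem:span} is the easy half of the familiar normal
form for bialgebra operations, cf.\ \cite{Pi,Ha}. Its use to produce standard and
costandard objects follows the theory of triangular decompositions \cite{BS}. The final
d\'evissage is in the manner of \cite[\S3]{BGS}; for the comparison of $\Ext$ groups up
to degree $2$ see also \cite[\S5]{Ly}. A different quiver description for symmetric
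products, in characteristic $0$, is given in \cite{KSSY}, and symmetric products with
another stratification are studied in \cite{DHS}.

\paragraph{Organization of the paper.}
In \S\ref{sec:cyc} we fix notation and list the general facts about sheaves that we use.
In \S\ref{sec:prob} we state the theorem and introduce free and cofree representations.
The functor $\Phi$ is constructed in \S\ref{sec:box} and computed on extensions of local
systems in \S\ref{sec:ext}. In \S\ref{sec:proof} we prove that it is an equivalence.

\section{$0$-cycles and perverse sheaves}\label{sec:cyc}

\paragraph{The space of $0$-cycles.}
Let $L$ be a commutative monoid such that:
\begin{itemize}
\item[(L1)] $a+b=0$ implies $a=b=0$;
\item[(L2)] each element can be written as $a+b$ in only finitely many ways.
\end{itemize}
The monoids of \cite{KS2} have these properties, since they carry an order with
minimum $0$ and finite lower intervals in which $a,b\leq a+b$. Fix $n\in L$. We assume
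$n\neq0$, as for $n=0$ both sides of the theorem are $\Vc$.

An {\em ordered partition} is a sequence $\bm=(m_1,\dots,m_r)$ of nonzero elements with
sum $n$. Its {\em length} is $l(\bm)=r$. There are finitely many of each length.
Let $Z$ be the set of finite sums $\bz=\sum_{z\in\CC} n_z\cdot z$ with $n_z\in L$ and
$\sum n_z=n$. Let $Z_d$, resp.\ $Z_{\leq d}$, consist of the cycles whose support has
exactly, resp.\ at most, $d$ points. The topology of $Z_{\leq d}$ is the quotient
topology for
\[
\bigsqcup_{l(\bm)\leq d}\CC^{l(\bm)}\lra Z_{\leq d},\qquad (z_i)\mapsto\sum m_i\cdot z_i .
\]
This map is proper with finite fibers, and $Z$ is the inductive limit of the locally
compact spaces $Z_{\leq d}$. They are cofinal with the skeleta used in \cite{KS2}.

By (L1), the support of $\sum m_i\cdot z_i$ is exactly the set of the $z_i$. Therefore
the cycles supported in an open, closed or compact subset of $\CC$ form a subset of the
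same kind in $Z_{\leq d}$. Likewise, the maximum of a continuous function on $\CC$ over
the support of $\bz$ is continuous in $\bz$.

The {\em strata} of $Z$ are the connected components of the $d$-dimensional complex
manifolds $Z_d$. They are finite coverings of the configuration space of $d$ unordered
points in $\CC$, so their universal covers are contractible \cite{FN}. With base points
$\sum_i m_i\cdot i$, the fundamental groupoid of $Z_d$ is the groupoid $\Br_d$ of
colored braids. Its objects are the ordered partitions of length $d$.

\paragraph{Perverse sheaves.}
Until the last paragraph of the paper, sheaves take values in the category
$\Mod_\Lambda$ of modules over a $\bk$-algebra $\Lambda$. Let $\Dc$ be the derived
category of bounded complexes which are supported on some $Z_{\leq s}$ and whose
cohomology sheaves are locally constant on each $Z_d$. When working with such a complex
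we tacitly intersect all subsets of $Z$ with $Z_{\leq s}$. Let $j_d:Z_d\to Z$ be the
embedding. The conditions
\begin{itemize}
\item[(P$^-$)] $\ul H^q(j_d^*\Fc)=0$ for all $d$ and $q>-d$,
\item[(P$^+$)] $\ul H^q(j_d^!\Fc)=0$ for all $d$ and $q<-d$
\end{itemize}
define the perverse t-structure on $\Dc$. We denote its heart by
$\Pc=\Perv^{<\oo}(Z,\Mod_\Lambda)$. Besides proper base change and the Thom isomorphism,
we use three general facts.
\begin{itemize}
\item[(F1)] As on any stratified space, $j_{d!},Rj_{d*},j_d^*,j_d^!$ preserve bounded
constructible complexes. Each $\Fc\in\Dc$ is a finite iterated extension of the
$j_{d!}j_d^*\Fc$, and also of the $Rj_{d*}j_d^!\Fc$ \cite[\S\S1.4, 2.1]{BBD}.

\item[(F2)] For $X,Y\in\Pc$ the natural map $\Ext^k_\Pc(X,Y)\to\Hom_\Dc(X,Y[k])$ is
bijective for $k\leq1$ and injective for $k=2$. This holds for the heart of any
t-structure \cite[Rem.~3.1.17]{BBD}.

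\item[(F3)] Let $T$ be a product of intervals and $Y$ a locally compact space. Pullback
identifies the bounded derived category of sheaves on $Y$ with the full subcategory of
complexes on $T\times Y$ whose cohomology sheaves are locally constant on each
$T\times\{y\}$ \cite[Prop.~2.7.8]{KaS1}.
\end{itemize}
In particular, (F3) applies to $g^*\Fc$ whenever $\Fc\in\Dc$ and $g:T\times Y\to Z$ is a
continuous map for which the number of points of $g(t,y)$ does not depend on $t$.

\begin{lem}\label{lem:retr}
Let $A\subset Z$ be locally closed. Suppose that $A$ has a deformation retraction onto
$B\subset A$ which keeps the number of points of each cycle constant. Then restriction
$H^\bullet(A,\Fc)\to H^\bullet(B,\Fc)$ is bijective for every $\Fc\in\Dc$.
\end{lem}

\begin{pf}
Let $i:B\to A$ be the inclusion, $\rho:A\to B$ the retraction and $g$ the homotopy from
$g_0=\Id$ to $g_1=i\rho$. By (F3), the restriction of
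$H^\bullet([0,1]\times A,g^*\Fc)$ to either end is bijective. So $g^*$, and hence
$g_1^*=\rho^*i^*$, is bijective on cohomology. As $\rho i=\Id$, the map $\rho^*$ is
injective. Thus $i^*$ is bijective.
\end{pf}

\section{The PROB of graded bialgebras and its representations}\label{sec:prob}

\paragraph{The PROB.}
Let $\Ben^L$ be the $\bk$-linear strict braided monoidal category, with braiding $R$,
generated by objects $\ba_m$, $m\in L$, and morphisms
\[
\mu_{l,m}:\ba_l\otimes\ba_m\lra\ba_{l+m},\qquad
\Delta_{l,m}:\ba_{l+m}\lra\ba_l\otimes\ba_m
\]
with the following relations. The object $\ba_0$ is the unit, and a generator with a
zero index is the identity. The $\mu$ are associative and the $\Delta$ coassociative.
Finally, if $l_1+l_2=m_1+m_2$, then
\begin{equation}\label{eq:bialg}
\Delta_{l_1,l_2}\,\mu_{m_1,m_2}=\sum_O
(\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}})
(\Id\otimes R\otimes\Id)
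(\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}),
\end{equation}
where $O=\|o_{ij}\|$ runs over the $2\times2$ matrices over $L$ with row sums $m_1,m_2$
and column sums $l_1,l_2$.

The block $\Ben_n^L$ is the full subcategory on the objects
$\ba_\bm=\ba_{m_1}\otimes\cdots\otimes\ba_{m_r}$, where $\bm$ is an ordered partition of
$n$. As a linear category it is generated by the groupoids $\Br_d$ and the
{\em elementary morphisms} $\Id\otimes\mu_{l,m}\otimes\Id$ and
$\Id\otimes\Delta_{l,m}\otimes\Id$. Spelling out the axioms of a braided category, we
get the defining relations:
\begin{itemize}
\item[(B1)] associativity and coassociativity hold in each position, and elementary
morphisms acting on disjoint groups of factors commute;
\item[(B2)] an elementary morphism can be moved through a braid, the strand along which
it moves being doubled;
\item[(B3)] the identity \eqref{eq:bialg} holds in each position.
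\end{itemize}

\paragraph{The main result.}
Let $\Fun^{<\oo}(\Ben^L_n,\Vc)$ be the category of $\bk$-linear functors
$\Ben^L_n\to\Vc$ which are zero on all but finitely many objects.

\begin{thm}[Kapranov--Schechtman]\label{thm:main}
For every $\bk$-linear abelian category $\Vc$, the categories $\Perv^{<\oo}(Z,\Vc)$ and
$\Fun^{<\oo}(\Ben^L_n,\Vc)$ are equivalent.
\end{thm}

Put $\Ac=\Fun^{<\oo}(\Ben^L_n,\Mod_\Lambda)$ and call its objects
{\em representations}. For $M\in\Ac$ we write $M(\bm)$ for $M(\ba_\bm)$ and $M_d$ for
the restriction of $M$ to $\Br_d$. Let $\Ac_{\leq d}$ consist of the $M$ with $M_e=0$
for $e>d$. These are Serre subcategories, and their union is $\Ac$.

\paragraph{Free and cofree representations.}
A {\em refinement} $f:\bn\to\bm$ is a division of the sequence $\bn$ into consecutive
nonempty groups with sums $m_1,\dots,m_r$. Iterated multiplication and comultiplication
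give morphisms $\mu_f:\ba_\bn\to\ba_\bm$ and $\Delta_f:\ba_\bm\to\ba_\bn$. If $f$ is not
an identity, then $l(\bn)>l(\bm)$.

\begin{lem}\label{lem:span}
Every morphism of $\Ben^L$ is a linear combination of morphisms $\mu_f\,\beta\,\Delta_g$
with $\beta$ a braid.
\end{lem}

\begin{pf}
Let $\Nen$ be the span of these morphisms. It is closed under $\otimes$. By (B2), it is
closed under composition with braids on either side, with the $\mu_f$ on the left, and
with the $\Delta_g$ on the right. It remains to show closure under composition with an
elementary comultiplication on the left. By the properties just listed, it is enough to
prove that $\Delta_{l_1,l_2}\mu_f\in\Nen$ when the target of $f$ has length one.

We use induction on the length of the source of $f$, the case of length one being clear.
Write $\mu_f=\mu_{m_1,m_2}(\mu_{f'}\otimes\Id)$. By \eqref{eq:bialg},
$\Delta_{l_1,l_2}\mu_f$ is a sum of terms
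$(\mu\otimes\mu)\,\beta\,\bigl((\Delta\mu_{f'})\otimes\Delta\bigr)$, and these lie in
$\Nen$ by induction.
\end{pf}

\begin{Defi}
A representation $M\in\Ac_{\leq d}$ is {\em $d$-free}, resp.\ {\em $d$-cofree}, if for
every $\bm$ the map
\[
(\mu_f):\bigoplus_f M(\bn)\lra M(\bm),\qquad\text{resp.}\qquad
(\Delta_f):M(\bm)\lra\bigoplus_f M(\bn),
\]
is bijective. Both sums are over the refinements $f:\bn\to\bm$ with $l(\bn)=d$.
\end{Defi}

\begin{prop}\label{prop:free}
(a) Let $M,N\in\Ac_{\leq d}$. If $M$ is $d$-free or $N$ is $d$-cofree, then restriction
$\Hom_\Ac(M,N)\to\Hom_{\Br_d}(M_d,N_d)$ is bijective.

(b) If $M$ is $d$-free, $N$ is $e$-cofree and $N_e$ is an injective representation of
$\Br_e$, then $\Ext^1_\Ac(M,N)=0$.
\end{prop}

\begin{pf}
(a) Let $M$ be $d$-free; the other case is dual. A morphism $\varphi:M_d\to N_d$ has at
most one extension $\psi$, the one defined by $\psi\mu_f=\mu_f\varphi$. We must show
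that this $\psi$ is natural. Let $u$ be a morphism of $\Ben^L_n$ whose source has length
$d$, and expand it by Lemma \ref{lem:span}. The terms with $g\neq\Id$ pass through
objects of length $>d$, so they act by zero on $M$ and $N$. For the other terms we have
$\psi\mu_f\beta=\mu_f\varphi\beta=\mu_f\beta\varphi$. Thus $\psi u=u\varphi$. Now let $v$
be any morphism. Taking $u=v\mu_f$ gives $\psi v\mu_f=v\mu_f\varphi=v\psi\mu_f$. The
$\mu_f$ with source of length $d$ are jointly surjective on $M$, so $\psi v=v\psi$.

(b) Let $0\to N\to E\to M\to0$ be exact. If $d>e$, then $E\in\Ac_{\leq d}$ and
$E_d\to M_d$ is invertible. By (a) its inverse extends to a morphism $M\to E$, which is
a section by the uniqueness in (a). If $d\leq e$, then $E\in\Ac_{\leq e}$ and
$N_e\to E_e$ has a retraction. In the same way it extends to a retraction $E\to N$.
\end{pf}

\section{From a constructible complex to a representation}\label{sec:box}

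\paragraph{Layouts of boxes.}
A {\em box} is a set $I\times I'\subset\RR^2=\CC$, where $I$ is a closed and $I'$ an
open interval, both of finite positive length. A {\em layout} is a sequence
$Q=(Q_1,\dots,Q_r)$ of boxes with disjoint closures. Layouts form an open subset
$T_r\subset\RR^{4r}$. Taking centers is a homotopy equivalence from $T_r$ to the
configuration space of $r$ numbered points.

Call $Q$ a {\em row} if each $\overline Q_{i+1}$ lies strictly to the right of
$\overline Q_i$. Call $Q$ {\em monotone} if, for all $i<j$, the set $\overline Q_j$ lies
strictly to the right of $\overline Q_i$ or strictly above it. Rows form a convex set.
Translating each $Q_i$ to the right with speed $i$ preserves monotonicity, and it carries
any compact family of monotone layouts into the set of rows. Hence {\em the space of
monotone layouts is connected and simply connected}.

Fix $\Fc\in\Dc$. Let $\bm\in L^r$ have sum $n$; here we allow zero entries. Let
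$Z(Q,\bm)$ be the locally closed set of cycles which are supported in $\bigcup Q_i$ and
have degree $m_i$ in $Q_i$. Put
\[
H(Q,\bm)\,=\,H^0_c(Z(Q,\bm),\Fc).
\]

\begin{lem}
The modules $H(Q,\bm)$ form a local system on $T_r$.
\end{lem}

\begin{pf}
Let $p$ be the projection of $\{(Q,\bz):\bz\in Z(Q,\bm)\}$ to $T_r$. By base change,
these modules are the stalks of $R^0p_!$ of the pullback of $\Fc$. Identifying boxes by
translations and rescalings of the two axes trivializes $p$ and does not change the
number of points of a cycle. By (F3), our sheaf is constant over every cube in $T_r$.
\end{pf}

We define $\Phi(\Fc)(\bm)$ to be the module of sections of this local system over the
space of monotone layouts. It is thus canonically equal to $H(Q,\bm)$ for
{\em each} monotone $Q$. A box with $m_i=0$ can be deleted without changing $Z(Q,\bm)$.
This identifies $\Phi(\Fc)(\bm)$ with the value on the ordered partition obtained by
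deleting the zeros, compatibly with all the maps below.

\paragraph{Braids and cuts.}
A braid is represented by a path of layouts which starts at a row and ends at a row with
permuted numbering. We let it act by parallel transport followed by renumbering. Our
convention is that $R$ exchanges two neighbors by passing the right one above the left
one. This gives an action of each $\Br_d$.

Let $f:\bn\to\bm$ be a refinement. A {\em horizontal cut} of $Q$ of type $f$ is a layout
$Q'$ obtained by replacing each $Q_i=I\times I'$ by boxes $I\times I'_k\subset Q_i$, one
for each entry of the $i$th group, numbered from bottom to top. A {\em vertical cut} uses
instead boxes $I_k\times I'\subset Q_i$, numbered from left to right. Cuts of monotone
layouts are monotone.

The subset $Z(Q',\bn)\subset Z(Q,\bm)$ is open for a horizontal cut and closed for a
vertical one. Taking $Q$ monotone, we define
\[
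\mu_f:\Phi(\Fc)(\bn)\lra\Phi(\Fc)(\bm),\qquad
\Delta_f:\Phi(\Fc)(\bm)\lra\Phi(\Fc)(\bn)
\]
by extension by zero and by restriction, respectively. Both operations are defined on the
sheaves $R^0p_!$ over any family of pairs $(Q,Q')$, so they commute with parallel
transport. The cuts of a given direction and type of a given $Q$ form a convex set, and
the pairs $(Q,Q')$ with $Q$ monotone form a connected space. So $\mu_f$ and $\Delta_f$ do
not depend on the choice of the pair. Taking $Q'=Q$ shows that an identity refinement
acts as the identity. After deleting empty boxes, so does a generator with a zero index.

\paragraph{The bialgebra relations.}
Let $U$ be open and $C$ closed in a locally compact space $S$. We will use the following
form of base change:
\begin{equation}\label{eq:bc}
\bigl(H^0_c(U)\to H^0_c(S)\to H^0_c(C)\bigr)\,=\,
\bigl(H^0_c(U)\to H^0_c(U\cap C)\to H^0_c(C)\bigr).
\end{equation}
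The coefficients are in any complex on $S$, and each arrow is an extension by zero or a
restriction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \s in {0,8,16}{
  \draw[dashed] (\s,0)--(\s+5,0) (\s,5)--(\s+5,5);
  \draw[thick] (\s,0)--(\s,5) (\s+5,0)--(\s+5,5);}
\foreach \y/\p in {0.5/1,3/2}{
  \fill[opacity=.15] (0,\y) rectangle (5,\y+1.5);
  \node at (2.5,\y+.75){$m_{\p}$};
  \fill[opacity=.15] (8+\y,0) rectangle (9.5+\y,5);
  \node at (8.75+\y,2.5){$l_{\p}$};
  \foreach \x/\q in {0.5/1,3/2}{
    \fill[opacity=.15] (16+\x,\y) rectangle (17.5+\x,\y+1.5);
    \node at (16.75+\x,\y+.75){$o_{\p\q}$};}}
\end{tikzpicture}
\caption{A horizontal cut, a vertical cut and their intersection.}\label{fig:cuts}
\end{figure}

\begin{prop}\label{prop:rel}
The maps just defined make $\Phi(\Fc)$ an object of $\Ac$.
\end{prop}

\begin{pf}
(B1) A horizontal cut of a horizontal cut is again one, so $\mu_f\mu_g=\mu_{fg}$. This
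contains associativity and the commutation of two multiplications. Comultiplications are
treated in the same way. A multiplication and a comultiplication in different positions
commute by \eqref{eq:bc}, with $U$ and $C$ given by cuts of two different boxes.

\vskip .2cm

(B2) Represent the braid by a motion of small boxes, and cut one of them in the same way
at all times. The resulting path represents the braid with that strand doubled. For a
vertical cut this is immediate. For a horizontal cut, slide the upper piece to the right
of the lower one, at all times simultaneously; at the two ends of the path this
deformation stays monotone. The relation now follows because $\mu_f$ and $\Delta_f$
commute with parallel transport.

\vskip .2cm

(B3) Start from a row in which one box has degree $m_1+m_2=l_1+l_2$, and let $S$ be its
space of cycles. Let $U\subset S$ come from a horizontal cut of that box with degrees
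$m_1,m_2$, and $C\subset S$ from a vertical cut with degrees $l_1,l_2$. The $i$th
horizontal strip meets the $j$th vertical strip in a box $Q_{ij}$, see
Fig.~\ref{fig:cuts}. The space $U\cap C$ splits into open and closed pieces according to
the degrees $o_{ij}$ in these four boxes. The possible matrices $O$ are exactly those of
\eqref{eq:bialg}.

The left side of \eqref{eq:bc} is $\Delta_{l_1,l_2}\mu_{m_1,m_2}$, and the right side is
a sum over $O$. Restriction from $U$ to the $O$th piece is
$\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}$, if we number the four boxes as
$(Q_{11},Q_{12},Q_{21},Q_{22})$. Extension by zero from this piece to $C$ is
$\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}}$, if we number them as
$(Q_{11},Q_{21},Q_{12},Q_{22})$.

Both numberings are monotone, and it remains to compare them. Spread the boxes preceding
the pair $Q_{12},Q_{21}$ far to the left and those following it far to the right. This
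keeps both numberings monotone and produces a row for the second one. A row for the first
numbering is then reached, through layouts monotone for that numbering, by sliding
$Q_{21}$ to the right above $Q_{12}$. So to pass from the first numbering to the second
one moves the right box of the pair above the left one. This is
$\Id\otimes R\otimes\Id$, and \eqref{eq:bc} becomes \eqref{eq:bialg}.

\vskip .2cm

Finally, for an ordered partition $\bm$ every cycle in $Z(Q,\bm)$ has at least $l(\bm)$
points. So $\Phi(\Fc)\in\Ac_{\leq d}$ whenever $\Fc$ is supported on $Z_{\leq d}$.
\end{pf}

The construction is natural in $\Fc$, and $\Phi:\Dc\to\Ac$ is a cohomological functor.
We write $\Phi^q(\Fc)=\Phi(\Fc[q])$.

\section{Extensions of local systems}\label{sec:ext}

\paragraph{The top strata.}
Let $\Fc$ be supported on $Z_{\leq d}$ and let $l(\bm)=d$. Then
$Z(Q,\bm)\cap Z_{\leq d}$ is the product
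$Q_1\times\cdots\times Q_d\simeq[0,1]^d\times(0,1)^d$, and it lies in $Z_d$. Its
compactly supported cohomology is a stalk of $\Fc$ shifted by $[-d]$. Renumbering the
boxes changes the orientation of $(0,1)^d$ by the sign of the permutation. Viewing local
systems on $Z_d$ as representations of $\Br_d$, we obtain a natural isomorphism
\begin{equation}\label{eq:top}
\Phi^q(\Fc)_d\,\simeq\,\ul H^{q-d}(j_d^*\Fc)\otimes\on{sgn}.
\end{equation}

\paragraph{Squeezing the boxes.}
For a local system $\Lc$ on $Z_d$ put
\[
\Lc_!=j_{d!}\Lc[d],\qquad \Lc_*=Rj_{d*}\Lc[d].
\]

\begin{prop}\label{prop:key}
(a) $\Phi^q(\Lc_!)=0$ for $q\neq0$, and $\Phi(\Lc_!)$ is $d$-free.

(b) $\Phi^q(\Lc_*)=0$ for $q\neq0$, and $\Phi(\Lc_*)$ is $d$-cofree.
\end{prop}

\begin{pf}
Fix an ordered partition $\bm$ and a row $Q$. Near each $Q_i$ use rescaled coordinates in
which it is given by $|x|\leq1$, $|y|<1$. We choose $Q$ so that the larger rectangles
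$|x|,|y|<2$ are disjoint. Let $W\subset Z$ be the open set of cycles supported in these
rectangles, with degrees $m_i$. Let $\xi,\eta:W\to[0,2)$ be the maxima of $|x|$ and $|y|$
over the support. They are continuous, and
\[
Z(Q,\bm)=\{\xi\leq1,\ \eta<1\}.
\]
Multiplying all the $x$, or all the $y$, by a positive number preserves the number of
points of a cycle. Below, $f$ runs over the refinements $\bn\to\bm$ with $l(\bn)=d$.

\vskip .2cm

(a) Rescaling $x$ identifies $\{0<\xi\leq1,\ \eta<1\}$ with
$(0,1]\times\{\xi=1,\ \eta<1\}$. By (F3), any $\Fc\in\Dc$ is pulled back there from the
second factor. A half-open interval has no compactly supported cohomology with constant
coefficients. So restriction gives
\[
R\Gamma_c(Z(Q,\bm),\Fc)\,\simeq\,R\Gamma_c(X,\Fc),\qquad X=\{\xi=0,\ \eta<1\}.
\]
The set $X\cap Z_d$ consists of the cycles with $d$ points on the vertical middle lines
of the boxes. Reading the multiplicities from bottom to top, we see that its connected
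components are cells $X_f\simeq\RR^d$, one for each $f$. Hence
\[
R\Gamma_c(Z(Q,\bm),\Lc_!)\,\simeq\,\bigoplus_f R\Gamma_c(X_f,\Lc)[d],
\]
which is concentrated in degree $0$. For a horizontal cut of type $f$, the analog of
$X\cap Z_d$ is a single open cube in $X_f$. By \eqref{eq:bc}, $\mu_f$ is extension by zero
from this cube. It is therefore an isomorphism onto the $f$th summand.

\vskip .2cm

(b) We have $Z(Q,\bm)=K\setminus K_1$ for the compact sets $K=\{\xi\leq1,\ \eta\leq1\}$
and $K_1=\{\xi\leq1,\ \eta=1\}$. Put $Y=\{\eta=0\}\subset W$. The rescalings
\[
(x,y)\mapsto\Bigl(\frac{x}{\max(1,\xi)},\frac{y}{\max(1,\eta)}\Bigr),\qquad
(x,y)\mapsto\Bigl(\frac{x}{\max(1,\xi)},\frac{y}{\eta}\Bigr)
\]
retract $W$ onto $K$ and $W\setminus Y$ onto $K_1$, respectively. Linear interpolation of
the scaling factors gives deformations to which Lemma \ref{lem:retr} applies. So for any
$\Fc\in\Dc$ restriction of relative cohomology is an isomorphism
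\[
R\Gamma_Y(W,\Fc)=R\Gamma(W,W\setminus Y;\Fc)\ \buildrel\simeq\over\lra\
R\Gamma(K,K_1;\Fc)=R\Gamma_c(Z(Q,\bm),\Fc).
\]
For $\Fc=\Lc_*$ the left side is $R\Gamma_{Y\cap Z_d}(W\cap Z_d,\Lc)[d]$, because $W$ and
$W\setminus Y$ are open. Now $Y\cap Z_d$ is a closed submanifold of real codimension $d$
in $W\cap Z_d$. Reading the multiplicities from left to right, we see that its components
are cells $Y_f$, one for each $f$. After orienting their normal bundles, the Thom
isomorphism gives
\[
R\Gamma_c(Z(Q,\bm),\Lc_*)\,\simeq\,\bigoplus_f\Gamma(Y_f,\Lc),
\]
concentrated in degree $0$. Choose a vertical cut of type $f$ with boxes so thin that
their doubled rectangles are disjoint and lie in those of $Q$. It has its own open set
$W'\subset W$. Since restrictions commute with each other, $\Delta_f$ corresponds to the
restriction $R\Gamma_Y(W,\Lc_*)\to R\Gamma_{Y\cap W'}(W',\Lc_*)$. The set
$Y\cap W'\cap Z_d$ is a single open cube in $Y_f$. So $\Delta_f$ is zero on the other
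summands and an isomorphism on the $f$th one.
\end{pf}

\begin{cor}\label{cor:exact}
The functor $\Phi:\Pc\to\Ac$ is exact. The complexes $\Lc_!$ and $\Lc_*$ are perverse.
\end{cor}

\begin{pf}
By (F1), a complex satisfying (P$^-$) is an iterated extension of complexes $\Lc_![a]$
with $a\geq0$. So it is killed by $\Phi^q$ for $q>0$. A complex satisfying (P$^+$) is an
iterated extension of complexes $\Lc_*[-a]$ with $a\geq 0$, so it is killed by $\Phi^q$
for $q<0$. Hence $\Phi$ is exact on $\Pc$, and $\Phi^q(\Fc)=\Phi({}^p\!H^q\Fc)$ for all
$\Fc\in\Dc$. Applying \eqref{eq:top} with the smallest possible $d$, we see that $\Phi$
kills no nonzero perverse sheaf. By Proposition \ref{prop:key}, the perverse cohomology of
$\Lc_!$ and $\Lc_*$ therefore vanishes outside degree $0$.
\end{pf}

\section{Proof of the main result}\label{sec:proof}

\paragraph{Comparison of $\Ext$ groups.}
We first treat $\Vc=\Mod_\Lambda$.

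\begin{prop}\label{prop:ext}
For $X,Y\in\Pc$ the map $\Ext^k_\Pc(X,Y)\to\Ext^k_\Ac(\Phi X,\Phi Y)$ is bijective for
$k=0,1$ and injective for $k=2$.
\end{prop}

\begin{pf}
Apply the exact functor $\Phi$ termwise to get a functor $D^b(\Pc)\to D^b(\Ac)$. Call a
pair $(X,Y)$ of objects of $D^b(\Pc)$ {\em good} if
$\Hom(X,Y[k])\to\Hom(\Phi X,\Phi Y[k])$ is bijective for $k\leq1$ and injective for $k=2$.
Good pairs are stable under $X\mapsto X[1]$ and $Y\mapsto Y[-1]$. By the five lemma, they
are stable under extensions in either variable.

Let $X\in\Pc$ be supported on $Z_{\leq d}$. Then $j_d^*X=\Lc[d]$ for a local system
$\Lc$. The kernel $X'$ and the cokernel $X''$ of the adjunction map $\Lc_!\to X$ are
supported on $Z_{\leq d-1}$, and $X$ is an iterated extension of $\Lc_!$, $X'[1]$ and
$X''$ in $D^b(\Pc)$. By induction on $d$, we may assume $X=\Lc_!$. Dually, we may assume
$Y=\Mc_*$ for a local system $\Mc$ on some $Z_e$.

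Let $\pi:\widetilde Z_e\to Z_e$ be the disjoint union of the universal covers of the
strata. Every local system on $Z_e$ embeds into one of the form $\Ic=\pi_*\ul V$, with $V$
an injective module. We have $\Ic=R\pi_*\ul V$, and the components of $\widetilde Z_e$ are
contractible. So for every local system $\Lc'$ on $Z_e$ the $\Ext$ groups in the category
of sheaves satisfy
\begin{equation}\label{eq:inj}
\Ext^k(\Lc',\Ic)=\Ext^k(\pi^*\Lc',\ul V)=0,\qquad k>0.
\end{equation}
In particular, $\Ic$ is injective among local systems. Choose an exact sequence
$0\to\Mc\to\Ic^0\to\Ic^1\to\Ic^2\to\Mc'\to0$ with the $\Ic^a$ of this form. The functor
$\Mc\mapsto\Mc_*$ is exact by Corollary \ref{cor:exact}. So $\Mc_*$ is an iterated
extension of the $\Ic^a_*[-a]$ and of $\Mc'_*[-3]$. The pair $(\Lc_!,\Mc'_*[-3])$ is good,
since all the groups involved are zero.

It remains to treat a pair $(\Lc_!,\Ic_*)$. By adjunction and \eqref{eq:inj}, the group
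$\Hom_\Dc(\Lc_!,\Ic_*[k])$ is zero unless $d=e$ and $k=0$, when it is $\Hom(\Lc,\Ic)$. By
(F2), $\Ext^1_\Pc(\Lc_!,\Ic_*)=\Ext^2_\Pc(\Lc_!,\Ic_*)=0$. On the other side,
$\Phi(\Lc_!)$ is $d$-free and $\Phi(\Ic_*)$ is $e$-cofree. By \eqref{eq:top}, their
restrictions to $\Br_d$ and $\Br_e$ are $\Lc\otimes\on{sgn}$ and $\Ic\otimes\on{sgn}$.
Proposition \ref{prop:free}(a), applied in length $\max(d,e)$, shows that $\Phi$ is
bijective on $\Hom$. Proposition \ref{prop:free}(b) shows that
$\Ext^1_\Ac(\Phi\Lc_!,\Phi\Ic_*)=0$. So this pair is good.
\end{pf}

\paragraph{From a representation to a perverse sheaf.}
By Proposition \ref{prop:ext}, the exact functor $\Phi:\Pc\to\Ac$ is fully faithful, and
its essential image is closed under kernels, cokernels and extensions. We show by
induction on $d$ that the image contains $\Ac_{\leq d}$, starting from $\Ac_{\leq0}=0$.

Let $M\in\Ac_{\leq d}$ and let $\Lc$ be the local system $M_d\otimes\on{sgn}$. By
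\eqref{eq:top} and Proposition \ref{prop:free}(a), there is a morphism
$u:\Phi(\Lc_!)\to M$ which is invertible in length $d$. Its kernel and cokernel lie in
$\Ac_{\leq d-1}$, hence in the image of $\Phi$. Then so does $\Phi(\Lc_!)/\on{Ker}u$, and
so does $M$, which is an extension of $\on{Coker}u$ by this quotient. This proves Theorem
\ref{thm:main} for $\Vc=\Mod_\Lambda$, in particular for vector spaces.

\paragraph{Arbitrary abelian coefficients.}
The general case follows by embedding $\Vc$ into a module category. We first recall how
$\Perv^{<\oo}(Z,\Vc)$ is defined in \cite[\S6]{KS2}. One divides $Z$ into cells by
recording the multiplicities of a cycle on the grid formed by the real and imaginary parts
of its points. Each cell is an open polyhedral cone, and its embedding $i$ into $Z$
extends to a finite map from the closed cone. The cells of $Z_{\leq s}$ are the objects of
a finite category $J_s$, the exit path category, in which the arrows into a cell are the
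faces of its cone. Complexes of sheaves on $Z_{\leq s}$ are taken to be objects of
$D^b\Fun(J_s,\Vc)$, and one passes to the limit over $s$. Constructibility and (P$^\pm$)
become vanishing conditions on the cohomology of finite complexes made from the values of a
functor. Such conditions are preserved and reflected by exact faithful functors of the
coefficients.

For $\Vc=\Mod_\Lambda$ this definition gives our $\Pc$. Indeed, functors on $J_s$ are
then cellular sheaves, and each of these embeds into a finite sum of sheaves $i_*\ul V$
with $V$ injective. The description of $i$ gives $i_*\ul V=Ri_*\ul V$. So the higher
$\Ext$ groups from a cellular sheaf to $i_*\ul V$ vanish both among cellular sheaves and
among all sheaves, and the two derived categories agree.

\begin{lem}\label{lem:embed}
For any $\Vc$ there is a $\bk$-algebra $\Lambda$ such that:
\begin{itemize}
\item[(a)] $\Vc$ is a full subcategory of $\Mod_\Lambda$ closed under kernels, cokernels
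and extensions;
\item[(b)] $\Perv^{<\oo}(Z,\Vc)$ is the full subcategory of $\Pc$ formed by the objects
whose cohomology sheaves have stalks in $\Vc$.
\end{itemize}
\end{lem}

\begin{pf}
(a) This is the Freyd--Mitchell construction. After enlarging the universe, $\Vc$ is
small. Then $\on{Pro}(\Vc)$ has direct sums and enough projectives, and
$D^b(\Vc)\to D^b(\on{Pro}\Vc)$ is fully faithful; these are the duals of
\cite[Th.~8.6.5, 9.6.2, 15.3.1]{KaS2}. Choose a projective resolution of each object of
$\Vc$, let $P$ be the sum of all their terms, and put $\Lambda=\on{End}(P)^{\on{op}}$. The
exact functor $h=\Hom(P,-)$ takes each summand $P'$ of $P$ to a projective module, and
$\Hom(P',V)=\Hom_\Lambda(hP',hV)$ for all $V$. So $h:\Vc\to\Mod_\Lambda$ is bijective on
$\Ext^k$ for all $k\geq0$, which gives (a).

(b) For a cell $c$ and $V\in\Vc$ put $F_{c,V}=V\otimes\bk[\Hom_{J_s}(c,-)]$. For any
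functor $F$, the canonical map $F_{c,F(c)}\to F$ is invertible at $c$, and its source is
zero on all other cells of dimension $\leq\dim c$. Removing cells in order of increasing
dimension, we see that the $F_{c,V}$ generate $D^b\Fun(J_s,\Vc)$. By adjunction,
$\Ext^k(F_{c,V},G)=\Ext^k(V,G(c))$, over $\Vc$ as well as over $\Mod_\Lambda$. So $h$
embeds $D^b\Fun(J_s,\Vc)$ fully faithfully into $D^b\Fun(J_s,\Mod_\Lambda)$. By
truncation, the image consists of the complexes whose cohomology takes values in $\Vc$.
Imposing constructibility and (P$^\pm$) gives (b).
\end{pf}

It now suffices to show that the following conditions on $\Fc\in\Dc$ are equivalent:
\begin{itemize}
\item[(i)] the stalks of all the $\ul H^q(\Fc)$ lie in $\Vc$;
\item[(ii)] the values of all the $\Phi^q(\Fc)$ lie in $\Vc$.
\end{itemize}
By Lemma \ref{lem:embed}(a), each condition defines a triangulated subcategory. Let $\Fc$
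be supported on $Z_{\leq d}$ and satisfy one of them. By \eqref{eq:top}, in either case
the local systems $\ul H^q(j_d^*\Fc)$ have stalks in $\Vc$. By Proposition
\ref{prop:key}(a), the complex $j_{d!}j_d^*\Fc$ then satisfies both conditions. The cone
of $j_{d!}j_d^*\Fc\to\Fc$ is supported on $Z_{\leq d-1}$, so by induction it satisfies
both, and hence so does $\Fc$. Thus $\Phi$ restricts to an equivalence
$\Perv^{<\oo}(Z,\Vc)\to\Fun^{<\oo}(\Ben^L_n,\Vc)$, and Theorem \ref{thm:main} is
proved. \qed

\end{document}
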